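# Universal many-body cooling with a fixed bath of physical ancillas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damped ancillas can remove energy from a many-body system, but their broadened spectra violate detailed balance. Unphysical pseudomodes reduce this error at the price of an extrapolation, and they come with no guarantee of convergence. Here we show that a chain of ordinary qubits, suitably damped at its far end, obeys the second law up to an error exponentially small in its length, at any coupling strength. We then prove that one time-independent bath of this kind cools every finite-range qubit Hamiltonian, in any dimension and from any initial state, to within $\varepsilon$ of its ground-state energy density. The bath uses $\mathrm{poly}(1/\varepsilon)$ qubits per site and no information about the Hamiltonian beyond its range and energy scale. The cooling time is $\exp[\mathrm{poly}(1/\varepsilon)]$, independent of system size. No gap, mixing assumption or Born–Markov approximation is needed. For a fixed Ising chain coupled only at its edge, $O(\log^2(1/\varepsilon))$ ancilla qubits give ground-state infidelity $\varepsilon$.

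## I. Introduction

Preparing low-energy states is a basic task for quantum simulators. Dissipative state engineering [1] hands this task to an artificial environment. In its simplest form, a few damped ancillas are coupled locally to the system and the whole is left to relax [2,3].

Lambert *et al.* [4] identified a limitation of this scheme. A mode of frequency $\omega_1$, damping rate $\gamma$ and coupling $\lambda$ has the power spectrum $S(\omega)=\lambda^2\gamma/[(\omega-\omega_1)^2+\gamma^2/4]$. Its tails violate detailed balance, $S(\omega)=e^{\beta\omega}S(-\omega)$, and heat the system. They cancelled much of the tail with two pseudomodes of imaginary coupling, and found numerically a fidelity of about 99% for a five-spin Ising chain. Such modes must be reached by extrapolating from several physical experiments. They left open how the extrapolation error grows, and whether local minima or small matrix elements defeat local cooling in large systems.

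There has since been progress in two directions. Interference between physical coupled modes can reproduce asymmetric spectra [5,6], although an accurate spectrum does not by itself imply cooling. Separately, protocols with time-dependent couplings now have rigorous convergence guarantees [7–12]. The strongest give ground states of gapped free [10] or weakly interacting [11] fermions in polylogarithmic time, and Gibbs states of spin chains in nearly linear time [12]. These results need either a special class of Hamiltonians or a bound on a mixing time. For general Hamiltonians, dynamics constructed from the Hamiltonian itself are known to reach local minima of the energy [13] or of the free energy [14].

Here we give a guarantee for all finite-range lattice Hamiltonians, with a bath that is finite, physical, time independent, and the same for every system. The quantity we control is the energy density. For a general Hamiltonian this is the natural target, since finding the exact ground state is computationally hard.

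Our argument follows the strategy of Holley's free-energy method for classical spins [15]. It also uses the link between small entropy production and approximate detailed balance developed in [14]. The new ingredients are a finite bath whose second-law defect is exponentially small, and a way to carry detailed balance from that bath into the system, uniformly in volume.

## II. Restoring detailed balance with physical ancillas

Consider $N$ qubits on a finite set $\Lambda\subset\mathbb Z^D$, with

$$H_{\rm s}=\sum_{x\in\Lambda}h_x,\qquad \|h_x\|\le1, \tag{1}$$

where $h_x$ acts within distance $r$ of $x$. The terms may be frustrated and disordered. We write $E_0$ for the ground-state energy. The symbols $C,c$ denote positive constants that depend only on $D$ and $r$ and may change from line to line.

Each ancilla $a$ is a chain of $K\ge2$ qubits with Hamiltonian

$$H_a=\frac w2\sum_{j=1}^{K-1}\left(\sigma_j^+\sigma_{j+1}^-+\text{h.c.}\right). \tag{2}$$

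We take $w\ge1$ and $\beta=1/T\ge1$. Let $\tau=e^{-\beta H_a}/\mathcal Z$, and let $\tau'=\mathrm{Tr}_K\tau$ be its marginal without the last qubit. At unit rate, the last qubit is discarded and regrown by the channel

$$\Phi(\rho)=R\,(\mathrm{Tr}_K\rho\otimes\mathbb 1_K)\,R^\dagger,\qquad R=\tau^{1/2}\tau'^{-1/2}. \tag{3}$$

This is the Petz recovery map [16], used as a heat-bath update as in [17]. It fixes $\tau$ and acts on the ancilla alone.

We attach two chains to each system qubit $x$, through $Q_{x,1}=(X_x+iY_x)/2$ and $Q_{x,2}=(Y_x+iZ_x)/2$:

$$H_{\rm int}=\lambda\sum_a\left(Q_a^\dagger\sigma^-_{a,1}+Q_a\sigma^+_{a,1}\right),\qquad\lambda>0. \tag{4}$$

With $H=H_{\rm s}+\sum_aH_a+H_{\rm int}$, the joint state obeys

$$\dot\rho=-i[H,\rho]+\sum_a(\Phi_a\rho-\rho). \tag{5}$$

This is a true Lindblad equation, with four jump operators $R\,|i\rangle\langle j|_K$ per chain.

The Lorentzian tails of a single mode arise because the damping acts directly on the operator that couples to the system. In our chain it almost does not. Appendix A shows that

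$$\|\Phi^\dagger(\sigma_1^\pm)-\sigma_1^\pm\|\le\delta:=200\,e^{3\beta w-K/(\beta w)}. \tag{6}$$

This gives a second law for the joint free energy $\mathcal F=\mathrm{Tr}\,\rho(H+T\ln\rho)$.

**Proposition.** *Let $\eta_a=\|\Phi_a\rho-\rho\|_1$ and let $N_{\rm c}$ be the number of chains. For any $H_{\rm s}$ and any $\lambda$,*

$$\dot{\mathcal F}\le-\frac T2\sum_a\eta_a^2+2\lambda\delta N_{\rm c}. \tag{7}$$

*Proof.* Take $\rho(0)$ of full rank, which the evolution preserves. The integrated inequality extends to all states by continuity. We have

$$\dot{\mathcal F}=\sum_a\mathrm{Tr}[(\Phi_a\rho-\rho)(H+T\ln\rho)].$$

In the $a$th term, only $H_a$ and the coupling of chain $a$ contribute from $H$. By Eq. (6), the coupling contributes at most $2\lambda\delta$. The remainder is $T$ times

$$\mathrm{Tr}[(\Phi_a\rho-\rho)(\ln\rho-\ln\tau_a)]=\mathcal D(\Phi_a\rho\|\tau_a)-\mathcal D(\rho\|\tau_a)-\mathcal D(\Phi_a\rho\|\rho),$$

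where $\mathcal D$ is the relative entropy and $\tau_a$ is padded with the identity. Data processing and Pinsker's inequality bound this by $-\eta_a^2/2$. ∎

For $\lambda\le1$, the range of $\mathcal F$ is at most $CNKw$. Let $\bar\eta_a$ be the average of $\eta_a$ over any window of length $t$. Integrating Eq. (7) and applying Cauchy–Schwarz gives

$$\bar\eta:=\sum_a\bar\eta_a\le CN\sqrt{\beta(Kw/t+\delta)}. \tag{8}$$

A typical chain is therefore almost unchanged by its damping. This is useful because every output of $\Phi$ obeys an exact detailed-balance relation. For any operator $b$ on qubit $K$,

$$(\Phi\rho)\,b_+=b_-\,(\Phi\rho),\qquad b_\pm=\tau^{\mp1/2}b\,\tau^{\pm1/2}. \tag{9}$$

Indeed, $b$ commutes with $\tau'$ and with $\mathrm{Tr}_K\rho$, so both sides equal $R(\mathrm{Tr}_K\rho\otimes b)R^\dagger$.

## III. Cooling without extrapolation

Given an accuracy $\varepsilon$, set $\ell=\lceil1/\varepsilon\rceil$ and

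$$T=\varepsilon,\quad w=C_1\ln\tfrac1\varepsilon,\quad L=\ell^D\beta w,\quad K=\lceil C_2\beta wL\rceil,\quad t_*=e^{C_3L}. \tag{10}$$

**Theorem 1.** *There are constants $C_0,\dots,C_3,\varepsilon_0$, depending only on $D$ and $r$, with the following property. For every $\varepsilon\le\varepsilon_0$, every Hamiltonian (1), and every initial state of system and ancillas,*

$$\frac{\langle H_{\rm s}\rangle-E_0}{N}\le C_0\varepsilon \tag{11}$$

*holds in each of these cases:*

*(i) $e^{-L}\le\lambda\le\varepsilon^{D+1}$, and the state is averaged over any time window of length at least $t_*$. This includes every steady state.*

*(ii) $\lambda=e^{-L}$, and the state is $\rho(t)$ at any time $t\ge2t_*$.*

Thus $K=O(\varepsilon^{-D-2}\ln^2\frac1\varepsilon)$ and $\ln t_*=O(\varepsilon^{-D-1}\ln\frac1\varepsilon)$, and neither depends on $N$.

The proof has two steps. First, the equations of motion of the chain carry Eq. (9) from the far end to the system qubit, with a loss that is only polynomial in $K$ (Appendix B). Second, detailed balance for single qubits extends to products over a block of side $\ell$, at a cost $e^{CL}$. It then forbids any large energy gain from replacing that block by its own ground state (Appendix C). The exponential accuracy in Eq. (6) pays for both losses.

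The nonzero temperature matters. The zero-temperature condition targeted in [4], $S(\omega)=0$ for $\omega\le0$, cannot by itself give such a theorem. Take $H_{\rm s}=-\sum_{\langle xy\rangle}Z_xZ_y-\frac12\sum_xZ_x$ on a box, with all spins down. Every single flip raises the energy. This state is therefore stationary under the zero-temperature secular master equation with single-site couplings, although its energy is $E_0+N$.

The same bath also applies in the setting of [4], where only one spin is accessible and the goal is fidelity.

**Theorem 2.** *Fix $H_{\rm s}$ and attach the two chains to one qubit $x$ only. Suppose the Pauli operators of $x$, evolved under $H_{\rm s}$, generate all system operators. Then one can choose the parameters with $K=O(\ln^2\frac1\varepsilon)$ so that every steady state has weight at least $1-\varepsilon$ in the ground space. The same holds for every time average over a window longer than some $t_*=\mathrm{poly}(1/\varepsilon)$. Here the constants and exponents depend on $H_{\rm s}$.*

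The proof is in Appendix D. The hypothesis holds for the edge spin of the Ising chain of [4],

$$H_{\rm s}=g\sum_jZ_j-J\sum_jX_jX_{j+1},\qquad g,J\ne0.$$

Repeated commutators of $H_{\rm s}$ with $X_N$ span the operators $X_N,\ Y_N,\ X_{N-1}Z_N,\ Y_{N-1}Z_N,\dots$. These are all $2N$ Majorana operators, and they generate the full algebra.

## IV. Discussion and conclusions

Detailed balance can be restored to exponential accuracy with physical ancillas, so neither imaginary couplings nor extrapolation are needed. The resulting bath also answers the question about local cooling raised in [4], as far as the energy density is concerned. Local minima and small matrix elements cannot force the time needed to reach a fixed energy density to grow with system size. Size-independent equilibration times for local observables have been derived from rapid mixing [18]. Theorem 1 makes no such assumption, and so covers glassy, critical and topologically ordered systems.

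Some superpolynomial dependence on $1/\varepsilon$ should be expected. Finding the ground state of a two-layer Ising spin glass with couplings $0,\pm1$ is NP-hard [19], and an energy-density error below $1/(2N)$ solves that problem. For $D\ge2$, an efficiently simulable protocol with cost $\mathrm{poly}(1/\varepsilon)$ would therefore place NP in BQP. We do not claim that our exponent $D+1$ is optimal.

The result has limits. For the special systems they treat, Refs. [10–12] control the full state, with much better dependence on the error. Our constants are not optimized, and the couplings we use are weak. The jump operators are independent of the system, but each acts on a whole ancilla chain. It remains open whether single-qubit damping can achieve the same guarantee.

## Appendix A: The damping barely acts on the coupling operator

Let $\zeta_j=1-2\sigma_j^+\sigma_j^-$ and $d_j=\zeta_1\cdots\zeta_{j-1}\sigma_j^-$. Then $H_a=\sum M_{jk}d_j^\dagger d_k$, where $M$ is tridiagonal with off-diagonal entries $w/2$, so $\|M\|\le w$. Write $d(u)=\sum u_jd_j$, which has norm $\|u\|$.

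With $\Gamma=e^{\beta M}$, we have $\tau^zd(u)\tau^{-z}=d(\Gamma^zu)$, and $\tau$ has correlation matrix $n=(1+\Gamma)^{-1}$. Let $\Pi$ project onto the first $K-1$ coordinates. The marginal $\tau'$ is Gaussian with correlation matrix $\Pi n\Pi$ [20]. We write this matrix as $(1+\Gamma')^{-1}$ on the range of $\Pi$. Both $\Gamma$ and $\Gamma'$ have spectrum in $[e^{-\beta w},e^{\beta w}]$.

We have $\Phi^\dagger(O)=\mathrm{Tr}_K(R^\dagger OR)$ and $\mathrm{Tr}_KR^\dagger R=1$. Since $\sigma_1^-=d_1$, it follows that $\Phi^\dagger(d_1)-d_1=\Phi^\dagger(d_1-Rd_1R^{-1})$. Also $Rd_1R^{-1}=d(\Gamma^{1/2}\Gamma'^{-1/2}e_1)$, and $\Phi^\dagger$ is a contraction. Hence

$$\|\Phi^\dagger(d_1)-d_1\|\le e^{\beta w/2}\,\|\Gamma^{-1/2}e_1-\Gamma'^{-1/2}e_1\|. \tag{A1}$$

We compare the two vectors through $\Gamma^{-1/2}=\pi^{-1}\int_0^\infty s^{-1/2}(s+\Gamma)^{-1}ds$. The vector $v=(s+\Gamma)^{-1}e_1$ satisfies $v=n[e_1+(1-s)v]$. Applying $(1+\Gamma')\Pi$ gives

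$$(s+\Gamma')\Pi v=e_1+(1-s)v_K(1+\Gamma')\Pi ne_K .$$

Because $|1-s|\,\|(s+\Gamma')^{-1}(1+\Gamma')\|\le1+e^{\beta w}$, we obtain

$$\|v-(s+\Gamma')^{-1}e_1\|\le3e^{\beta w}|v_K|. \tag{A2}$$

To bound $v_K$, consider $(s+e^{\beta wz})^{-1}$ inside the ellipse with foci $\pm1$ and semi-axis sum $\varrho=e^{1/(\beta w)}$. There $\mathrm{Re}\,e^{\beta wz}\ge0$, so the function is analytic and bounded by $B_s=e^{\beta w+1}/\max(1,s)$. By Bernstein's theorem [21], a polynomial of degree $K-2$ approximates it on $[-1,1]$ to within $2B_s\varrho^{-(K-2)}/(\varrho-1)$. Any such polynomial in $M$ has a vanishing $(K,1)$ entry. Therefore

$$|v_K|\le 2\beta w\,e^{\beta w+3-K/(\beta w)}/\max(1,s).$$

Insert this in Eq. (A2), use $\int_0^\infty s^{-1/2}ds/\max(1,s)=4$, and apply Eq. (A1). The result is $(24e^3/\pi)\,\beta w\,e^{5\beta w/2-K/(\beta w)}\le\delta$. Taking adjoints gives the same bound for $\sigma_1^+$.

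## Appendix B: Detailed balance reaches the system

Throughout, $\lambda\le1$, and $\langle\cdot\rangle$ refers to the state $\bar\rho$ averaged over a window of length $t$. We write $\mathrm{ad}=[H,\cdot]$ and $O(s)=e^{is\,\mathrm{ad}}O$. For $G(\omega)=\int\check G(s)e^{i\omega s}ds$, we have $G(\mathrm{ad})O=\int\check G(s)O(s)ds$. Define

$$\|G\|_\sharp=\int|\check G(s)|(1+|s|)^{2D+3}ds .$$

If $G$ is supported in $[-\Omega,\Omega]$, Plancherel's theorem gives $\|G\|_\sharp\le C\sqrt\Omega\,\max_{j\le2D+4}\sup|G^{(j)}|$.

### 1. Local stationarity

Call a system qubit together with its chains a *cell*. Let $\kappa_y(O)$ be the supremum of $\|[U,O]\|$ over unitaries $U$ on cell $y$. Averaging over $U$ shows that $O$ is within $\kappa_y(O)$ of an operator acting trivially on that cell.

Let $\bar\eta_y$ be the sum of $\bar\eta_a$ over the chains at $y$. Averaging Eq. (5) over the window and using $\|\Phi_a\bar\rho-\bar\rho\|_1\le\bar\eta_a$ gives

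$$|\langle\mathrm{ad}\,O\rangle|\le\mathcal N(O):=\frac{2\|O\|}t+\sum_y\bar\eta_y\kappa_y(O).$$

The Lieb–Robinson bound holds with constants independent of terms acting within single cells [22]. For $O$ on cell $x$, it gives

$$\kappa_y(O(s))\le C\|O\|\min\{1,e^{C|s|-|x-y|}\}\le C\|O\|\left(\frac{1+|s|}{1+|x-y|}\right)^{D+1}. \tag{B1}$$

For a block $B\subset\Lambda$, define

$$\eta_B=\sum_{x\in B}\Big[\frac1t+\sum_y\frac{\bar\eta_y}{(1+|x-y|)^{D+1}}\Big],\qquad \|O\|_B=\|O\|+\sup_s\frac{\mathcal N(O(s))}{\eta_B(1+|s|)^{D+1}} .$$

This norm is submultiplicative by the Leibniz rule, and it is invariant under adjoints. It satisfies $\|O(s)\|_B\le(1+|s|)^{D+1}\|O\|_B$, and hence $\|G(\mathrm{ad})O\|_B\le\|G\|_\sharp\|O\|_B$. By Eq. (B1), $\|O\|_B\le C\|O\|$ for operators on one cell of $B$.

Integrating the time derivative of $\langle(AO(-s))(s')\rangle$ over $s'$ from $0$ to $s$ gives

$$|\langle A(s)O\rangle-\langle AO(-s)\rangle|\le\eta_B(1+|s|)^{2D+3}\|A\|_B\|O\|_B. \tag{B2}$$

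Consequently,

$$|\langle(G(\mathrm{ad})A)\,O\rangle-\langle A\,G(-\mathrm{ad})O\rangle|\le\eta_B\|G\|_\sharp\|A\|_B\|O\|_B. \tag{B3}$$

### 2. Propagation along a chain

Fix a smooth real even function $f$ that equals 1 on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. For a chain attached to a site of $B$, let $P=\zeta_1\cdots\zeta_K$ be its parity. Let $q$ denote $QP$ or $Q^\dagger P$, and set

$$\tilde q=f(\mathrm{ad}/w)\,q,\qquad\hat q=e^{-\beta\,\mathrm{ad}}\tilde q .$$

The bounds above give $\|\tilde q\|_B,\|\hat q\|_B\le e^{C\beta w}$.

**Lemma 1.** *For every operator $O$,*

$$|\langle\tilde qO\rangle-\langle O\hat q\rangle|\le\xi_B\|O\|_B,\qquad\xi_B=K^Ce^{C\beta w}\lambda^{-1}(\eta_B+2^{-K}).$$

*Proof.* We now run the Jordan–Wigner string from the far end, $c_j=\sigma_j^-\zeta_{j+1}\cdots\zeta_K$. Again $H_a=\sum M_{jk}c_j^\dagger c_k$. The coupling commutes with $c_j$ for $j\ge2$, and $[H_{\rm int},c_1]=-\lambda QP$. Hence

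$$-\mathrm{ad}\,c_j=\tfrac w2(c_{j-1}+c_{j+1}),\qquad c_{K+1}:=0,\quad c_0:=\tfrac{2\lambda}wQP .$$

This is the recurrence of the Chebyshev polynomials $U_k$ of the second kind. Solving it and taking adjoints gives the exact identity

$$q=\pm\frac w{2\lambda}U_K(\mathrm{ad}/w)\,b,\qquad b=c_K\text{ or }c_K^\dagger .$$

The operators $b_\pm$ of Eq. (9) have norm at most $e^{\beta w/2}$. That equation therefore implies

$$|\langle b_+O\rangle-\langle Ob_-\rangle|\le2e^{\beta w/2}\eta_B\|O\|. \tag{B4}$$

Let $G(\omega)=\pm(w/2\lambda)U_K(\omega/w)f(\omega/w)e^{-\beta\omega/2}$. On $[-1,1]$ we have $|U_K|\le K+1$, so Markov's inequality for derivatives of polynomials gives $\|G\|_\sharp\le K^Ce^{C\beta w}/\lambda$. By construction,

$$G(\mathrm{ad})e^{\beta\,\mathrm{ad}/2}b=\tilde q,\qquad G(\mathrm{ad})e^{-\beta\,\mathrm{ad}/2}b=\hat q.$$

Let $p_\pm$ be the Taylor polynomial of $e^{\pm\beta\omega/2}$ of degree $K-1$. The first $K-1$ nested commutators of $b$ with $H$ and with $H_a$ coincide. Hence

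$$\|b_\pm-p_\pm(\mathrm{ad})b\|\le\sum_{k\ge K}\frac{(\beta w/2)^k}{k!}\le2^{-K}e^{\beta w}.$$

On $[-w,w]$, the $j$th derivative of $p_\pm-e^{\pm\beta\omega/2}$ is likewise at most $\beta^j2^{-K}e^{\beta w}$. Together these estimates give

$$\|G(\mathrm{ad})b_+-\tilde q\|+\|G(\mathrm{ad})b_--\hat q\|\le K^Ce^{C\beta w}\lambda^{-1}2^{-K}.$$

Finally, apply Eqs. (B3), (B4) and (B3) in turn:

$$\langle(G(\mathrm{ad})b_+)O\rangle\approx\langle b_+G(-\mathrm{ad})O\rangle\approx\langle(G(-\mathrm{ad})O)b_-\rangle\approx\langle O\,G(\mathrm{ad})b_-\rangle .$$

Each step has error at most $K^Ce^{C\beta w}\lambda^{-1}\eta_B\|O\|_B$. ∎

Now let $A=\tilde q_1\cdots\tilde q_k$ be a word in filtered operators from $B$. The map $e^{-\beta\,\mathrm{ad}}$ preserves products. Moving the factors past $O$ one at a time, we find

$$|\langle AO\rangle-\langle O\,e^{-\beta\,\mathrm{ad}}A\rangle|\le e^{C\beta wk}\,\xi_B\|O\|_B. \tag{B5}$$

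This is an approximate Kubo–Martin–Schwinger (KMS) condition.

### 3. Accuracy of the filter

**Lemma 2.** *We have $\|\mathrm{ad}\,q\|\le C$, and*

$$\|\tilde q-q\|+\|\mathrm{ad}(\tilde q-q)\|\le\theta:=C(\lambda+e^{-cw}).$$

*Proof.* Let $\mathrm{ad}_0=[H-H_{\rm int},\cdot]$ and $q^0(s)=e^{is\,\mathrm{ad}_0}q$. Since $P$ commutes with $H_a$, only $H_{\rm s}$ acts in $\mathrm{ad}_0^kq$. Each commutator enlarges the support by a bounded number of sites, so $\|\mathrm{ad}_0^kq\|\le k!\,C^k$. Also $\|(\mathrm{ad}-\mathrm{ad}_0)q\|\le C\lambda$, which gives the first claim.

Duhamel's formula and Eq. (B1), applied to the uncoupled dynamics, give

$$\|q(s)-q^0(s)\|\le C\lambda|s|(1+|s|)^{D+1}. \tag{B6}$$

Integrate this against the kernels of $f(\omega/w)$ and $\omega f(\omega/w)$. This shows that replacing $\mathrm{ad}$ by $\mathrm{ad}_0$ changes $\tilde q$ and $\mathrm{ad}\,\tilde q$ by at most $C\lambda$.

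For $k\ge2$, put $g_k(y)=[1-f(y)]/y^k$. Its kernel has $L^1$ norm at most $C(\|g_k\|_2+\|g_k'\|_2)\le C3^k$. For $j=0,1$, it follows that

$$\|[1-f(\mathrm{ad}_0/w)]\,\mathrm{ad}_0^jq\|=w^{-k}\|g_k(\mathrm{ad}_0/w)\,\mathrm{ad}_0^{k+j}q\|\le C(Ck/w)^k .$$

Choosing $k$ to be a small multiple of $w$ gives $Ce^{-cw}$. For bounded $w$ the claim is immediate. ∎

## Appendix C: Proof of Theorem 1

Choose $C_1$ so that $\theta\le C\varepsilon^{D+1}$. The constants $C_3$, $C_2$ and $\varepsilon_0$ are fixed afterwards, in that order. For small $\varepsilon$ we have $K\le e^L$, so $\xi_B\le e^{CL}(\eta_B+2^{-K})$.

### 1. Replacing a block by its ground state

Let $B$ be the intersection of $\Lambda$ with a cube of side $\ell$, and let $m=|B|\le\ell^D$. Let $H_B$ be the sum of the terms supported inside $B$, with ground state $|g_B\rangle$ and ground energy $e_B$.

For the proof only, introduce a fictitious copy of $B$, marked by primes. The isometry

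$$V=\Big(\prod_{x\in B}W_x\Big)|g_B\rangle',\qquad W_x=\tfrac12\left(1+X_xX_x'+Z_xZ_x'-X_xZ_xX_x'Z_x'\right),$$

swaps $|g_B\rangle$ into the block. With $q_\mu=Q_{x,\mu}P_{x,\mu}$, the parities cancel in

$$Z_x=[q_1,q_1^\dagger],\qquad X_x=[q_2,q_2^\dagger].$$

This is why we use two chains per site. Each $W_x$ is thus a polynomial of degree four in the operators $q$.

Replace every $q$ by $\tilde q$, and call the result $\tilde V=\sum_{i=1}^{2^m}A_i\otimes|i\rangle'$. Each $A_i$ is a sum of at most $C^m$ words of length at most $4m$, with coefficients of modulus at most 1. Hence $\|A_i\|_B\le e^{CL}$, and $A_i$ contains only Bohr frequencies of $H$ in $[-4mw,4mw]$.

Since $m\theta\le C\varepsilon$, Lemma 2 and telescoping give

$$\|\tilde V-V\|\le Cm\theta,\qquad\|\mathrm{ad}(\tilde V-V)\|\le Cm^2\theta,\qquad\|\mathrm{ad}\,V\|\le Cm.$$

In particular, $\|\tilde V\|\le2$. The chain Hamiltonians commute with $V$, and the couplings contribute at most $C\lambda m$ to $V^\dagger\mathrm{ad}\,V$. Therefore

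$$\big\|\tilde V^\dagger\mathrm{ad}\,\tilde V-(V^\dagger H_{\rm s}V-H_{\rm s})\big\|\le C\varepsilon m. \tag{C1}$$

### 2. The replacement gains little energy

The next step is a quantitative form of the energy–entropy balance inequality for KMS states [23]. Define

$$\varphi(\omega)=\omega+Tm\ln2+T2^{-m}e^{-\beta\omega}.$$

The inequality $y+e^{-y}\ge1$ shows that $\varphi\ge T$. So $\psi(\omega)=f(\omega/8mw)\sqrt{\varphi(\omega)}$ is smooth and real, with $\|\psi\|_\sharp\le e^{CL}$. The cutoff equals 1 on the frequencies of $A_i$, so $\psi^2(\mathrm{ad})A_i=\varphi(\mathrm{ad})A_i$. By Eq. (B3),

$$0\le\langle(\psi(\mathrm{ad})A_i)^\dagger\,\psi(\mathrm{ad})A_i\rangle\le\mathrm{Re}\langle A_i^\dagger\varphi(\mathrm{ad})A_i\rangle+e^{CL}\eta_B .$$

By Eq. (B5), $\langle A_i^\dagger e^{-\beta\,\mathrm{ad}}A_i\rangle$ differs from $\langle A_iA_i^\dagger\rangle\le4$ by at most $e^{CL}(\eta_B+2^{-K})$. Summing over the $2^m$ values of $i$ yields

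$$\mathrm{Re}\langle\tilde V^\dagger\mathrm{ad}\,\tilde V\rangle\ge-4T(m\ln2+1)-e^{CL}(\eta_B+2^{-K}).$$

With $T=\varepsilon$ and Eq. (C1), this becomes

$$\langle V^\dagger H_{\rm s}V-H_{\rm s}\rangle\ge-C\varepsilon m-e^{CL}(\eta_B+2^{-K}). \tag{C2}$$

### 3. Summing over blocks

Tile $\mathbb Z^D$ by cubes of side $\ell$. Averaging over translations shows that some tiling cuts at most $2rDN/\ell\le C\varepsilon N$ terms of $H_{\rm s}$. For this tiling, $\sum_Be_B\le E_0+C\varepsilon N$.

The left side of Eq. (C2) is at most $e_B-\langle H_B\rangle$ plus twice the number of cut terms that meet $B$. Its sum over the nonempty blocks is therefore at most $E_0-\langle H_{\rm s}\rangle+C\varepsilon N$. Since $\sum_B\eta_B\le N/t+C\bar\eta$, Eq. (8) gives

$$\frac{\langle H_{\rm s}\rangle-E_0}N\le C\varepsilon+e^{CL}\left(t^{-1/2}+\delta^{1/2}+2^{-K}\right).$$

Here $\delta\le200e^{3\beta w-C_2L}$. For $t\ge t_*$ and large enough $C_3$ and $C_2$, the last term is at most $\varepsilon$. This proves (i).

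We take these constants large enough that, in addition, $\bar\eta\le Ne^{-L}$ for $t\ge t_*$, and $\delta t_*\le\varepsilon$.

### 4. From time averages to all late times

Now let $\lambda=e^{-L}$. We show that the chains store little free energy, and then use the near monotonicity of $\mathcal F$.

Fix a chain $a$, write $c(u)=\sum u_jc_j$, and define

$$\nabla_u\rho=\rho\,c(e^{-\beta M/2}u)-c(e^{\beta M/2}u)\,\rho .$$

Equation (9) says that $\nabla_{e_K}\Phi_a=0$. Let $\mathcal U_s$ be the evolution (5) with the coupling and damping of this chain removed. It is a trace-norm contraction and satisfies $\nabla_{e^{iMs}u}\,\mathcal U_s=\mathcal U_s\nabla_u$. Duhamel's formula gives

$$\|\nabla_{e^{iMs}e_K}\rho(t)\|_1\le2e^{\beta w/2}\Big[\eta_a(t-s)+\int_{t-s}^t(\eta_a+4\lambda)\,dt'\Big].$$

The eigenvalues $\omega_k=w\cos\frac{\pi k}{K+1}$ of $M$ are spaced by at least $c/K^2$. Its normalized eigenvectors obey $|u_k\cdot e_K|\ge cK^{-3/2}$. With $s_0=\lambda^{-1/2}$, the average of $e^{i(M-\omega_k)s}e_K$ over $s\in[0,s_0]$ equals $(u_k\cdot e_K)u_k$, up to an error $CK^2/s_0$. By linearity of $\nabla_u$ in $u$,

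$$\|\rho\,c(u_k)-e^{\beta\omega_k}c(u_k)\rho\|_1\le\gamma_a(t):=K^Ce^{C\beta w}\Big[\lambda^{1/2}+\int_{t-s_0}^t\eta_a\,dt'\Big]. \tag{C3}$$

Below, the constants in $\gamma_a$ may grow. Equation (C3) and its adjoint give $\|[\rho,n_k]\|_1\le\gamma_a$ for $n_k=c(u_k)^\dagger c(u_k)$. Hence Eq. (C3) also holds with $c(u_k)$ replaced by $c(u_k)\prod_{j<k}(1-2n_j)$. These are the lowering operators of $K$ independent qubits, in terms of which $\tau$ is a product state.

Write $\rho$ in $2\times2$ blocks with respect to one of these qubits. Equation (C3) then bounds the off-diagonal blocks and $\rho_{00}-e^{\beta\omega_k}\rho_{11}$. So replacing that qubit by its thermal state changes $\rho$ by at most $\gamma_a$. Replacing all $K$ in turn gives

$$\|\rho-\tau_a\otimes\mathrm{Tr}_a\rho\|_1\le\gamma_a. \tag{C4}$$

Let $\mathcal S$ denote entropy, let $\rho_{\rm s}$ be the system marginal, and put $\mathcal E=\mathcal D(\rho\,\|\,\rho_{\rm s}\otimes\tau^{\otimes2N})\ge0$. Strong subadditivity gives

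$$\mathcal E\le\sum_a\left[-\mathcal S(a|\text{rest})+\beta\,\mathrm{Tr}\,\rho H_a+\ln\mathcal Z\right].$$

Each bracket vanishes for the state $\tau_a\otimes\mathrm{Tr}_a\rho$. By the Alicki–Fannes–Winter inequality [24], $\mathcal S(a|\text{rest})$ differs between two states by at most $K\ln2$ times their trace-norm distance, plus $2\ln2$. With Eq. (C4), we obtain $\mathcal E\le\sum_a(2\beta wK\gamma_a+2\ln2)$.

Take $t\ge2t_*$ and average over $[t-t_*,t]$. Using $\bar\eta\le Ne^{-L}$ and $s_0=e^{L/2}\le t_*$, we find

$$\overline{\mathcal E}\le CN+K^Ce^{C\beta w}e^{-L/2}N\le CN .$$

The last step holds for small $\varepsilon$, because $\beta w/L$ and $(\ln K)/L$ tend to zero.

Finally, we have the identity

$$\mathcal F+2NT\ln\mathcal Z=\mathrm{Tr}\,\rho(H_{\rm s}+H_{\rm int})-T\mathcal S(\rho_{\rm s})+T\mathcal E .$$

By (i) and the bound on $\overline{\mathcal E}$, the average of this quantity over $[t-t_*,t]$ is at most $E_0+C\varepsilon N$. By Eq. (7), its value at time $t$ exceeds that average by at most $4N\lambda\delta t_*\le C\varepsilon N$. Since $\mathcal E\ge0$, $\mathcal S(\rho_{\rm s})\le N\ln2$ and $\|H_{\rm int}\|\le4\lambda N$, we conclude that $\mathrm{Tr}\,\rho(t)H_{\rm s}\le E_0+C\varepsilon N$. This proves (ii). ∎

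## Appendix D: Proof of Theorem 2

Here the constants may depend on $H_{\rm s}$. We use Appendix B with $B=\Lambda$, and with $\bar\eta_y=0$ at sites that have no chains. Then $\|O\|_B\le C\|O\|$ for all $O$. Take $w=\max(1,4\|H_{\rm s}\|)$, so that $f(\mathrm{ad}_0/w)q=q$.

Choose an orthonormal eigenbasis $\psi_k$ of $H_{\rm s}$ with $\psi_0$ a ground state. Let $\Delta$ be the gap above the ground space, and let $\psi_k$ be an excited state. The commutators $[q_\mu^0(s),q_\mu^0(s)^\dagger]$ are the operators $Z_x$ and $X_x$ evolved under $H_{\rm s}$. By hypothesis, $A=|\psi_0\rangle\langle\psi_k|$ is therefore a fixed polynomial in finitely many operators $q^0(s_j)$.

Let $\tilde A$ be the same polynomial in the operators $\tilde q(s_j)$. Integrating Eq. (B6) against the kernels of $f(\omega/w)$ and $f(\omega/w)e^{-\beta\omega}$ gives

$$\|\tilde A-A\|+\|e^{-\beta\,\mathrm{ad}}\tilde A-e^{\beta(E_k-E_0)}A\|\le e^{C\beta}\lambda .$$

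By Eq. (B2), Lemma 1 also holds for the translates $\tilde q(s_j)$. Equation (B5) therefore applies to $\tilde A$. Taking $O=A^\dagger$, the populations $p_k$ of $\bar\rho$ obey

$$|p_0-e^{\beta(E_k-E_0)}p_k|\le e^{C\beta}(\lambda+\xi_\Lambda).$$

The total excited population is thus at most $2^N[e^{-\beta\Delta}+e^{C\beta}(\lambda+\xi_\Lambda)]$.

Choose

$$\beta=\max\{1,\Delta^{-1}\ln(2^{N+1}/\varepsilon)\},\quad\lambda=e^{-C'\beta},\quad K=\lceil C''\beta^2\rceil,\quad t_*=e^{C''\beta}.$$

For large $C'$, the term in $\lambda$ is at most $\varepsilon/4$. For large $C''$, Eqs. (6) and (8) make the term in $\xi_\Lambda$ at most $\varepsilon/4$. The excited population is then at most $\varepsilon$. ∎
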